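\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Si}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Rep}{\operatorname{Rep}}
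\newcommand{\uRep}{\underline{\operatorname{Rep}}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\begin{document}

\title[Deligne's category in characteristic two]{Deligne's interpolation category in characteristic two and truncated Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Deligne's interpolation category of the symmetric groups in characteristic $p$. For every prime $p$, we prove that it is the universal tensor category containing a strictly infinite \'etale algebra of a given $p$-adic dimension. For odd $p$ this is a recent theorem of Ganapathy, Harman and Snowden, who left the case $p=2$ open. The proof shows that the colorings of an \'etale algebra form a tilting module over a truncated Schur algebra. It also gives a periodicity theorem, with explicit constants, for the modules of bounded level over symmetric groups.
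\end{abstract}

\maketitle

\section{Introduction}

\subsection{Deligne's category and \'etale algebras}

Let $\Si_n$ be the symmetric group, $p$ be a prime, and $t$ be a $p$-adic integer. This paper is about the tensor category $\uRep(\Si_t)$, which interpolates the representations of $\Si_n$ in characteristic $p$ as $n$ approaches $t$. We describe all exact tensor functors out of this category. The new case is $p=2$.

Let $\kk=\mathbb F_p$, and let $V_n$ be the natural permutation module in the category $\Rep(\Si_n)$ of finite dimensional $\kk\Si_n$-modules. Choose integers $n_i$ which tend to infinity and converge to $t$ in $\Z_p$, and choose a non-principal ultrafilter. The modules $V_{n_i}$ define an object $\bV$ in the ultraproduct of the categories $\Rep(\Si_{n_i})$. We let $\uRep(\Si_t)$ be the Serre subcategory generated by the tensor powers of $\bV$. The ultraproduct construction was proposed by Deligne, and Harman \cite{Har} proved that the result depends only on $t$. For other ground fields, see \S\ref{SSRem}.

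The object $\bV$ is an \'etale algebra, which one thinks of as the functions on a set with $t$ elements. Any \'etale algebra $A$ in a tensor category gives rise to \'etale algebras $A^{[m]}$ and $A^{(m)}$ of functions on ordered and unordered $m$-tuples of distinct points, see \S\ref{SSCol}. Following \cite{GHS}, we call $A$ {\em strictly infinite} if the unit $\one\to A^{[m]}$ is a monomorphism for all $m$. We say that $A$ has {\em $p$-adic dimension $t$} if $\dim A^{(m)}=\binom tm$ for all $m$, cf.\ \cite{EHO}.

The universal property of $\uRep(\Si_t)$ in characteristic zero is due to Deligne \cite{Del} and Comes and Ostrik \cite{CO}. In positive characteristic, the following is \cite[Theorem A]{GHS}:

\vspace{2mm}
\noindent
{\bf Theorem (Ganapathy-Harman-Snowden).}
{\em Let $p\geq 3$, and let $\cT$ be a rigid abelian tensor category. Exact tensor functors $\uRep(\Si_t)\to\cT$ correspond to strictly infinite \'etale algebras in $\cT$ of $p$-adic dimension $t$.}
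\vspace{2mm}

The proof in \cite{GHS} passes through an interpolation category of polynomial functors and needs bounds on the inverse Schur functor. That functor behaves differently in characteristic $2$, and this case is left for future work in \cite[\S1.8]{GHS}. We settle it by an argument which works for all primes (see Theorem~\ref{TMain}):

\vspace{2mm}
\noindent
{\bf Theorem A.}
{\em Let $p$ be any prime, $t\in\Z_p$, and $\cT$ be a rigid abelian tensor category over $\kk$. Then $\Phi\mapsto\Phi(\bV)$ is an equivalence from the groupoid of exact tensor functors $\uRep(\Si_t)\to\cT$ to the groupoid of strictly infinite \'etale algebras in $\cT$ of $p$-adic dimension $t$.}
\vspace{2mm}

We say that a $\kk\Si_n$-module has {\em degree $\leq r$} if it is a subquotient of a direct sum of modules $V_n^{\otimes j}$ with $j\leq r$. It has {\em level $\leq r$} if all its composition factors have degree $\leq r$. Let $\Rep(\Si_n)^{\leq r}$ be the category of modules of level $\leq r$. For odd $p$, these categories are periodic in $n$ by \cite[Theorem 2.16]{GHS}. Our second result covers all $p$ (see Theorem~\ref{TLevel}):

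\vspace{2mm}
\noindent
{\bf Theorem B.}
{\em Let $r\geq1$. Set $R:=2r$ if $p$ is odd, and $R:=4r+2$ if $p=2$. Let $n,n'>2R$.
\begin{enumerate}
\item[{\rm (i)}] Every $\kk\Si_n$-module of level $\leq r$ has degree $\leq R$.
\item[{\rm (ii)}] If $n\equiv n'\pmod{p^\ell}$ for some $p^\ell>R$, then $\Rep(\Si_n)^{\leq r}$ and $\Rep(\Si_{n'})^{\leq r}$ are equivalent.
\end{enumerate}}

\subsection{Truncated Schur algebras}

Let $n>2r$. Let $T$ be the direct sum of the permutation modules $M^{(n-|\la|,\la)}$ over all $\la\in\Z_{\geq0}^r$ with $|\la|\leq r$. The algebra $S:=\End_{\Si_n}(T)$ is an idempotent truncation of a classical Schur algebra. A basis of $T$ is given by the ways to color at most $r$ points of an $n$-element set with $r$ colors. Such colorings make sense for any \'etale algebra $A=\cO(X)$ in $\cT$, and they give an object $M(X)$ of $\cT$. Theorem A is deduced from the following (see Theorem~\ref{TTilt}):

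\vspace{2mm}
\noindent
{\bf Theorem C.}
{\em Suppose that $\one\to A^{[2r]}$ is a monomorphism and $\dim A^{(j)}=\binom nj$ for $j\leq r$. Then $S$ acts on $M(X)$. For every exact functor $\om$ from $\cT$ to vector spaces, the $S$-module $\om M(X)$ is a direct summand of a direct sum of copies of $T$.}
\vspace{2mm}

The argument has the following steps.

(1) The object $M(X)$ is a module over $S$, because the same counting rules hold for $X$ as for a set with $n$ elements, see Lemma~\ref{LAction}.

(2) We choose $2r$ points of $X$ and apply Kempf's vanishing theorem to show that $\om M(X)$ is a tilting module, see Proposition~\ref{PExt}.

(3) We restrict to a Levi subgroup to see that only $p$-regular highest weights occur. This proves Theorem C.

(4) We use the double centralizer property of $T$ to turn $M(X)$ into an exact functor on the modules of degree $\leq r$, see Proposition~\ref{PFun}.

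(5) We compare degree and level by means of explicit idempotents, see \S\ref{SSLevel}. This is the only step in which $p=2$ is treated separately.

(6) We let $r$ grow. The tensor structure then comes from a uniqueness statement, see \S\ref{SSUP}.

Several of the ingredients have precedents. The periodicity of $S$ is in \cite{Har}. Tilting modules, and the use of antisymmetrizers to study the level, are central to \cite{GHS}. The device of choosing points goes back to Nagpal's shift theorem \cite{Nag}, which is also used in \cite{GHS}. The object $M(X)$ is a truncated modular version of the complex tensor powers studied in \cite{EA}. The double centralizer property and the annihilator of $T$ were found by Bowman, Doty and Martin \cite{BDM1,BDM2}; we include the short proofs.

\section{Preliminaries}

\subsection{General conventions}\label{SSConv}
All categories and functors are $\kk$-linear. A {\em tensor category} is an essentially small rigid abelian symmetric monoidal category. We impose no finiteness condition and no condition on $\End(\one)$. The tensor product and the duality of such a category are exact. A {\em tensor functor} is a symmetric monoidal functor.

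We write $\Vect$ for the category of all $\kk$-vector spaces. By the Freyd-Mitchell theorem, every essentially small abelian category $\cA$ has a faithful exact functor to $\Vect$.

Let $S$ be a finite dimensional algebra. We write $S\md$ for the category of finite dimensional left $S$-modules. For an $S$-module $T$, we denote by $\Add(T)$ the class of direct summands of arbitrary direct sums of copies of $T$. An {\em $S$-module in $\cA$} is an object $M$ with an algebra homomorphism $S\to\End(M)$. If $N$ is a finite dimensional $S$-module on the appropriate side, a resolution of $N$ by finitely generated projective modules defines objects $\Ext^i_S(N,M)$ and $\Tor^S_i(N,M)$ of $\cA$. These constructions commute with exact functors.

\subsection{Compositions}
We write $[m]:=\{1,\dots,m\}$. Let $I$ be a finite set with a base point $0$. A {\em composition on $I$} is a family $\la=(\la_i)_{i\in I\setminus\{0\}}$ of non-negative integers. We set $|\la|:=\sum_i\la_i$ and $\Si_\la:=\prod_i\Si_{\la_i}$.

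A pointed map $f:I\to J$ sends $\la$ to the composition $f\la$ on $J$ with $(f\la)_j=\sum_{f(i)=j}\la_i$ for $j\neq0$. The base point of $I\times J$ is $(0,0)$. For compositions $\la$ on $I$ and $\mu$ on $J$, let $\Mat(\la,\mu)$ be the finite set of compositions $a$ on $I\times J$ with $\pr_1a=\la$ and $\pr_2a=\mu$.

\subsection{Tilting modules of arbitrary dimension}

\begin{Lemma}\label{LBig}
Let $S$ be a quasi-hereditary algebra and $Q$ be an $S$-module, possibly of infinite dimension. Suppose that $\Ext^i_S(\De,Q)=0=\Ext^i_S(Q,\nabla)$ for all $i>0$, all standard modules $\De$ and all costandard modules $\nabla$. Then $Q$ is a direct sum of finite dimensional indecomposable tilting modules.
\end{Lemma}
\begin{proof}
Let $\tilde T$ be the characteristic tilting module and $S'$ be the Ringel dual of $S$. The functor $\mathrm R\Hom_S(\tilde T,-)$ is an equivalence between the derived categories of all modules, and it takes costandard modules to standard modules, see \cite{Rin,Ric}. By assumption, it takes $Q$ to a module $Q'$ with $\Ext^i_{S'}(Q',\De')=0$ for all $i>0$ and all standard $\De'$.

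If $L'$ is the head of $\De'$ and $i>0$, then $\Ext^i_{S'}(Q',L')$ embeds into $\Ext^{i+1}_{S'}(Q',\operatorname{rad}\De')$. By induction on the weight poset, $\Ext^i_{S'}(Q',L')=0$ for all $i>0$ and all simple $L'$. So $Q'$ is projective, hence a direct sum of indecomposable projective modules. These correspond to the indecomposable tilting $S$-modules.
\end{proof}

\section{\'Etale algebras}

Throughout the section, $\cT$ is a tensor category.

\subsection{Spaces}
A commutative algebra $A$ in $\cT$ is {\em \'etale} if its trace form is perfect. Equivalently, $A$ has a separability idempotent: a morphism $\sigma:\one\to A\otimes A$ which multiplies to $1$ and on which the two actions of $A$ agree. Such $\sigma$ is unique.

The objects of the category opposite to that of \'etale algebras will be called {\em spaces}. We write $\cO(X)$ for the algebra of a space $X$, and $\dim X:=\dim\cO(X)$. The following standard facts are formal consequences of separability and rigidity, as they are for rings, cf.\ \cite{HS}.

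\begin{itemize}
\item Spaces have fiber products and finite disjoint unions. The diagonal is a summand of $X\times X$, with idempotent $\sigma$.
\item Every $\cO(Y)$-module is a summand of a free one. So the $\cO(Y)$-modules form a tensor category $\cT_Y$, and base change $\cT\to\cT_Y$ is an exact tensor functor. A map $f:X\to Y$ makes $X$ a space in $\cT_Y$.
\item Besides $f^*:\cO(Y)\to\cO(X)$, we have the trace $f_*:\cO(X)\to\cO(Y)$. These maps are adjoint for the trace forms. They are functorial, and they satisfy base change and the projection formula. The {\em degree} $f_*(1)$ is the dimension of $X$ in $\cT_Y$.
\end{itemize}

We call $f$ a {\em cover} if $f^*$ is a monomorphism. In that case, every $N\in\cT_Y$ embeds into $\cO(X)\otimes_{\cO(Y)}N$, since the tensor product of $\cT_Y$ is exact. So the vanishing of an object or a morphism can be checked after base change along a cover.

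An action of a finite group $H$ on a space $Y$ is {\em free} if the idempotents $\sigma_h:=(1\otimes h)\sigma$, for $h\in H$, are pairwise orthogonal.

\begin{Lemma}\label{LFree}
Let $H$ act freely on $Y$.
\begin{enumerate}
\item[{\rm (i)}] The algebra $\cO(Y/H):=\cO(Y)^H$ is \'etale, the map $Y\to Y/H$ is a cover, and $Y\times_{Y/H}Y=\bigsqcup_{h\in H}Y$.
\item[{\rm (ii)}] For $H'\leq H$, the trace along $Y/H'\to Y/H$ is the relative trace $\cO(Y)^{H'}\to\cO(Y)^H$.
\item[{\rm (iii)}] For any exact functor $\om:\cT\to\Vect$, the $\kk H$-module $\om\cO(Y)$ is projective.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $A:=\cO(Y)$ and $C:=A^H$. By uniqueness, $\sigma$ is invariant under the diagonal action of $H$. So $\tau:=\sum_h\sigma_h$ factors through $(A\otimes A)^{H\times H}=C\otimes C$. For $h\neq1$ we have $\sigma\sigma_h=0$, so $\sigma_h$ multiplies to $0$. Hence $\tau$ multiplies to $1$. The two actions of $C$ agree on each $\sigma_h$. Thus $\tau$ is a separability idempotent for $C$, and $A\otimes_CA=\tau(A\otimes A)=\prod_hA$. This gives (i).

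After base change along $Y\to Y/H$, the space $Y/H'$ becomes the finite set $H/H'$, and (ii) is clear.

For a finite dimensional $\kk H$-module $L$ and $i>0$, the object $\Ext^i_{\kk H}(L,A)$ is a $C$-module. The same base change takes it to $\Ext^i_{\kk H}(L,A\otimes\kk H)=0$, where $H$ acts on the second factor. So it is zero. By Baer's criterion $\om A$ is injective, hence projective.
\end{proof}

\subsection{Colorings}\label{SSCol}
Let $X$ be a space, and let $X^{[m]}$ be the complement of the diagonals in $X^m$. The group $\Si_m$ acts freely on $X^{[m]}$. For a composition $\la$ on $I$, we set
$$X^\la:=X^{[|\la|]}/\Si_\la.$$
This is the space of colorings of $X$ by $I$ with $\la_i$ points of color $i$ for each $i\neq0$. In particular, $X^{(m)}=X^{[m]}/\Si_m$. A pointed map $f:I\to J$ gives a {\em recoloring map} $X^\la\to X^{f\la}$, induced by a coordinate projection. For a disjoint union, we have
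\begin{equation}\label{EUnion}
(Y\sqcup Z)^\la=\bigsqcup_{\mu+\nu=\la}Y^\mu\times Z^\nu,
\end{equation}
compatibly with recoloring.

\begin{Lemma}\label{LProd}
Recoloring maps induce the following isomorphisms.
\begin{enumerate}
\item[{\rm (i)}] $X^\la\times X^\mu\cong\bigsqcup_{a\in\Mat(\la,\mu)}X^a$.
\item[{\rm (ii)}] If $a$ is a composition on $I\times J$ and $b$ is a composition on $J\times K$ with the same image $\mu$ on $J$, then $X^a\times_{X^\mu}X^b\cong\bigsqcup_cX^c$. Here $c$ runs over the compositions on $I\times J\times K$ with images $a$ and $b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Decompose $X^{[m]}\times X^{[m']}$ according to which coordinates agree. The summands are indexed by the partial bijections between $[m]$ and $[m']$, and a partial bijection of size $s$ contributes $X^{[m+m'-s]}$. Take $m=|\la|$ and $m'=|\mu|$. The orbits of $\Si_\la\times\Si_\mu$ on the partial bijections are indexed by the elements $a\in\Mat(\la,\mu)$, and the stabilizers are the groups $\Si_a$. Now take invariants.

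(ii) By (i), the summands of $X^a\times X^b$ are indexed by compositions on $I\times J\times J\times K$. Each of them maps to the summand of $X^\mu\times X^\mu$ indexed by its image on $J\times J$. The diagonal of $X^\mu\times X^\mu$ is the summand indexed by the diagonal matrix.
\end{proof}

We say that $X$ {\em has dimension $n$ to order $r$} if $\dim X^{(j)}=\binom nj$ for all $j\leq r$. Here $n\in\Z_p$. By Lucas' theorem, the condition only depends on $n$ modulo $p^\ell$, for any $p^\ell>r$.

After base change to $X^{[m]}$, the space $X$ decomposes as
\begin{equation}\label{EShift}
X=[m]\sqcup X'.
\end{equation}
By (\ref{EUnion}), we have $\sum_j\dim X^{(j)}z^j=(1+z)^m\sum_j\dim X'^{(j)}z^j$. So if $X$ has dimension $n$ to order $r$, then $X'$ has dimension $n-m$ to order $r$.

\begin{Lemma}\label{LDeg}
Let $X$ have dimension $n$ to order $r$. Let $f:I\to J$ be a pointed map and $\la$ be a composition on $I$. Set $m:=|f\la|$ and $s:=|\la|-m$. If $s\leq r$, then the degree of $X^\la\to X^{f\la}$ is the image in $\kk$ of
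$$\binom{n-m}{s}\,\frac{s!\,\prod_j(f\la)_j!}{\prod_i\la_i!}.$$
\end{Lemma}
\begin{proof}
Let $\nu$ be the restriction of $\la$ to $f^{-1}(0)$, so that $|\nu|=s$. Make the base change along the cover $X^{[m]}\to X^{f\la}$. By Lemma~\ref{LProd}(ii), $X^\la$ becomes a disjoint union of copies of $X'^{\nu}$. There is one copy for each refinement, of type $\la$, of the given coloring of $[m]$. The number of copies is $\prod_j(f\la)_j!/\prod_{f(i)\neq0}\la_i!$.

This proves the lemma if $s=0$, with no assumption on the dimension. Applying this case to $X'^\nu\to X'^{(s)}$, we get $\dim X'^\nu=\big(s!/\prod_i\nu_i!\big)\dim X'^{(s)}$. Finally, $\dim X'^{(s)}=\binom{n-m}s$.
\end{proof}

\subsection{The operators $\xi_a$}
For $a\in\Mat(\la,\mu)$, we have the recoloring maps $X^\la\leftarrow X^a\to X^\mu$. Define
$$\xi_a:=(\pr_1)_*(\pr_2)^*:\cO(X^\mu)\to\cO(X^\la).$$
The adjoint of $\xi_a$ is $\xi_{a^\top}$, where $a^\top$ is the transpose. Let $b\in\Mat(\mu,\nu)$. Base change, the projection formula and Lemma~\ref{LProd}(ii) give
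\begin{equation}\label{EMult}
\xi_a\xi_b=\sum_c\deg(X^c\to X^{\bar c})\,\xi_{\bar c},
\end{equation}
where $c$ is as in that lemma and $\bar c$ is its image on $I\times K$. Note that $|c|-|\bar c|\leq|\mu|$. So if $|\mu|\leq r$, the coefficients in (\ref{EMult}) are given by Lemma~\ref{LDeg}.

For arbitrary $a$ and $b$, under the identifications of Lemma~\ref{LProd}(i), we also have
\begin{equation}\label{ETens}
\xi_a\otimes\xi_b=\sum_{g\in\Mat(a,b)}\xi_g,
\end{equation}
where the two middle factors in the index set of $g$ are interchanged.

If $X$ is the $\Si_n$-set $[n]$, then $\cO([n]^\la)$ is the permutation module $M^{(n-|\la|,\la)}$. For $n\geq|\la|+|\mu|$, the $\xi_a$ with $a\in\Mat(\la,\mu)$ form a basis of $\Hom_{\Si_n}(\cO([n]^\mu),\cO([n]^\la))$.

\section{Truncated Schur algebras}

Throughout the section, we fix $r\geq1$ and $n>2r$.

\subsection{The algebra $S$}\label{SSS}
Let $W$ be a vector space with basis $w_0,\dots,w_r$, and let $G$ be the group scheme $GL(W)$. Let $B\leq G$ be the upper triangular subgroup and $P\geq B$ be the stabilizer of the line $\kk w_0$. We denote by $\chi$ the character of $P$ on this line, and set $U:=W/\kk w_0$. Modules over these groups are rational, and may have infinite dimension.

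The {\em depth} of a weight $\nu=(\nu_0,\dots,\nu_r)$ is $\nu_1+\dots+\nu_r$. For $\la\in\Z^r$, we set $\la[n]:=(n-|\la|,\la_1,\dots,\la_r)$. For a dominant weight $\nu$, we have the Weyl module $\De(\nu)$, the induced module $\nabla(\nu)$ and the indecomposable tilting module $T(\nu)$.

Let $\hat S:=\End_{\Si_n}(W^{\otimes n})$ be the Schur algebra. Let $e\in\hat S$ be the projection onto the weight spaces of depth $\leq r$. Set
$$S:=e\hat Se,\qquad T:=eW^{\otimes n}=\bigoplus_{\la}\cO([n]^\la),\qquad E:=\End_S(T),$$
where $\la$ runs over the compositions on $\{0,\dots,r\}$ with $|\la|\leq r$. Then $S=\End_{\Si_n}(T)$, and $S$ has a basis consisting of the operators $\xi_a$.

The simple $\hat S$-modules not killed by $e$ have the highest weights $\la[n]$, where $\la$ is a partition with $|\la|\leq r$. These weights form a coideal for the dominance order. So $S$ is quasi-hereditary, with standard modules $e\De(\la[n])$, costandard modules $e\nabla(\la[n])$, and indecomposable tilting modules $eT(\la[n])$, see \cite[Appendix]{Don}.

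We will use the following classical facts, which hold for any general linear group and any tensor power. They are insensitive to extension of the ground field.
\begin{itemize}
\item The map $\kk\Si_n\to\End_{\hat S}(W^{\otimes n})$ is surjective \cite{dCP}.
\item The module $W^{\otimes n}$ is tilting. The multiplicity of $\De(\nu)$ in it is the number $f^\nu$ of standard tableaux of shape $\nu$. Its indecomposable summands are exactly the $T(\nu)$ with $\nu$ a $p$-regular partition of $n$ with at most $\dim W$ parts, see \cite[\S4]{Erd}.
\end{itemize}

\begin{Lemma}\label{LDC}
The map $\kk\Si_n\to E$ is surjective, and $\dim E=\sum_\la(f^{\la[n]})^2$, where the sum is over the partitions $\la$ with $|\la|\leq r$. Thus $E\md$ is the category of $\kk\Si_n$-modules of degree $\leq r$.
\end{Lemma}
\begin{proof}
The map $\Hom_{\hat S}(Q,Q')\to\Hom_S(eQ,eQ')$ is surjective if $Q=\De(\nu)$ and $Q'=\nabla(\nu')$. There are no extensions of standard modules by costandard modules over either algebra. So by induction on the length of the filtrations, the map is surjective for $Q=Q'=W^{\otimes n}$. This gives the first claim. The dimension is computed from the standard and costandard filtrations of $T$.

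Finally, $T$ and $\bigoplus_{j\leq r}V_n^{\otimes j}$ have the same annihilator in $\kk\Si_n$. Indeed, both have $\cO([n]^{[r]})$ as a summand, and both are direct sums of quotients of this module.
\end{proof}

\subsection{Restriction to the parabolic subgroup}\label{SSPar}
The group $P$ does not increase depth. So in any $P$-module $Z$, the weight spaces of depth $\leq j$ span a submodule $Z_{\leq j}$. We set $Z_j:=Z_{\leq j}/Z_{\leq j-1}$.

Let $Q$ be an $S$-module. Then $\tilde Q:=\Hom_S(e\hat S,Q)$ is an $\hat S$-module, hence a $G$-module, and $Q=e\tilde Q=\tilde Q_{\leq r}$. In this way, $Q$ is a $P$-module. The $P$-module structure is determined by the weights and by the divided powers $E_{ij}^{(s)}$ of the root vectors with $j\neq0$. On each weight space, $E_{ij}^{(s)}$ acts as the operator $\xi_a$ which changes the color of $s$ points from $j$ to $i$.

For a weight $\nu$ with $\nu_1\geq\dots\geq\nu_r$, let $\De_P(\nu)$ be the tensor product of $\chi^{\nu_0}$ and the Weyl module for $GL(U)$ of highest weight $(\nu_1,\dots,\nu_r)$. Kempf's vanishing theorem \cite[II.4]{Jan} gives, for every $P$-module $Z$,
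\begin{equation}\label{EK1}
\Ext^i_B(\kk_\nu,Z)\cong\Ext^i_P(\De_P(\nu),Z).
\end{equation}
If $\nu$ is dominant and $Z$ is a $G$-module, it also gives
\begin{equation}\label{EK2}
\Ext^i_B(\kk_\nu,Z)\cong\Ext^i_G(\De(\nu),Z).
\end{equation}
Moreover, $\Ext^\bullet_B(\kk_\nu,\kk_{\nu'})=0$ unless $\nu'-\nu$ is a sum of positive roots, see \cite[II.4.10]{Jan}. Positive roots have depth $\leq0$. So if $\nu$ has depth $\leq r$, then
\begin{equation}\label{EK3}
\Ext^i_B(\kk_\nu,Z_{\leq r})\cong\Ext^i_B(\kk_\nu,Z).
\end{equation}
All these $\Ext$-groups commute with direct sums in $Z$.

\begin{Lemma}\label{LExtB}
Let $\la$ be a partition with $|\la|\leq r$, and let $Q$ be an $S$-module. Then $\Ext^i_S(e\De(\la[n]),Q)\cong\Ext^i_B(\kk_{\la[n]},Q)$ for all $i$.
\end{Lemma}
\begin{proof}
The right hand side is a $\delta$-functor of $Q$. By (\ref{EK2}) and (\ref{EK3}), it is isomorphic to $\Ext^i_G(\De(\la[n]),\tilde Q)$. For $i=0$, this is $\Hom_S(e\De(\la[n]),Q)$ by adjunction. If $Q$ is injective, then $\tilde Q$ is an injective $\hat S$-module, hence a direct sum of modules with good filtrations. So the $\delta$-functor vanishes on injective modules for $i>0$, and the lemma follows.
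\end{proof}

\begin{Lemma}\label{LVan}
Let $\la$ be a partition with $|\la|\leq r$, and let $m=2r$. Then for all $j\geq0$ and $i>0$ we have
$$\Ext^i_B\big(\kk_{\la[n]},\,W^{\otimes m}\otimes\chi^{n-m-j}\otimes U^{\otimes j}\big)=0.$$
\end{Lemma}
\begin{proof}
By (\ref{EK1}), the group in question is $\Ext^i_P(N,W^{\otimes m})$, where
$$N:=\De_P(\la[n])\otimes\chi^{m+j-n}\otimes(U^*)^{\otimes j}.$$
The tensor product of a Weyl module for $GL(U)$ with $U^*$ has a Weyl filtration. So $N$ is filtered by modules $\De_P(\nu)$ with $\nu_0=m+j-|\la|$ and $\nu_1\leq\la_1$. Since $\nu_0\geq r\geq\la_1$, each such $\nu$ is dominant for $G$. By (\ref{EK1}) and (\ref{EK2}),
$$\Ext^i_P(\De_P(\nu),W^{\otimes m})\cong\Ext^i_G(\De(\nu),W^{\otimes m}).$$
This is zero for $i>0$, as $W^{\otimes m}$ has a good filtration.
\end{proof}

\subsection{The module $M(X)$}
For a space $X$ in a tensor category $\cT$, we set
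$$M(X):=\bigoplus_\la\cO(X^\la),$$
where $\la$ runs over the compositions on $\{0,\dots,r\}$ with $|\la|\leq r$. Thus $M([n])=T$.

\begin{Lemma}\label{LAction}
Let $X$ have dimension $n$ to order $r$. Then the operators $\xi_a$ make $M(X)$ an $S$-module in $\cT$. Moreover, for any exact functor $\om:\cT\to\Vect$ and any $j\leq r$, we have an inclusion
$$(\om M(X))_j\in\Add(\chi^{n-j}\otimes U^{\otimes j})$$
in the category of $P$-modules.
\end{Lemma}
\begin{proof}
By (\ref{EMult}) and Lemma~\ref{LDeg}, the operators $\xi_a$ multiply in the same way for $X$ and for $[n]$. This gives the first claim.

Let $K:=\om\cO(X^{[j]})$. The weight spaces of $(\om M(X))_j$ are the invariants $K^{\Si_\la}$ with $|\la|=j$. The root vectors $E_{0i}$ and their divided powers act as zero. By Lemma~\ref{LFree}(ii), each remaining divided power acts as an inclusion of invariants followed by a relative trace. This identifies $(\om M(X))_j$ with $\chi^{n-j}\otimes(U^{\otimes j}\otimes K)^{\Si_j}$. By Lemma~\ref{LFree}(iii), $K$ is a summand of a free $\kk\Si_j$-module, and $(U^{\otimes j}\otimes\kk\Si_j)^{\Si_j}\cong U^{\otimes j}$.
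\end{proof}

For the rest of the section, we assume that $X$ has dimension $n$ to order $r$, and that $\one\to\cO(X^{[2r]})$ is a monomorphism.

\begin{Proposition}\label{PExt}
Let $\la$ be a partition with $|\la|\leq r$. Then for all $i>0$ we have $\Ext^i_S(e\De(\la[n]),M(X))=0$ in $\cT$.
\end{Proposition}
\begin{proof}
Let $m:=2r$, and let $\om:\cT\to\Vect$ be faithful and exact. The object in question embeds into its tensor product with $\cO(X^{[m]})$. So it suffices to prove that $\Ext^i_S(e\De(\la[n]),Q)=0$ for the $S$-module
$$Q:=\om\big(M(X)\otimes\cO(X^{[m]})\big).$$

We work in $\cT_{X^{[m]}}$, and compose $\om$ with the forgetful functor to $\cT$. By (\ref{EShift}), we have $Q=\om M([m]\sqcup X')$, where $X'$ has dimension $n-m$ to order $r$. Choose $n'>2r$ congruent to $n-m$ modulo a power of $p$ greater than $r$. Lemma~\ref{LAction}, applied to $X'$ and $n'$, makes $\om M(X')$ a $P$-module. Set
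$$Z:=\chi^{n-m-n'}\otimes\om M(X').$$
By the same lemma, $Z_j\in\Add(\chi^{n-m-j}\otimes U^{\otimes j})$ for all $j$.

The decomposition (\ref{EUnion}) identifies $Q$ with $(W^{\otimes m}\otimes Z)_{\leq r}$, preserving weights. To recolor $s$ points of $[m]\sqcup X'$ is to recolor $s'$ points of $[m]$ and $s-s'$ points of $X'$ for some $s'$. So $E_{ij}^{(s)}$ acts on $Q$ as $\sum_{s'}E_{ij}^{(s')}\otimes E_{ij}^{(s-s')}$, and the identification is an isomorphism of $P$-modules.

By Lemma~\ref{LExtB} and (\ref{EK3}), we now have
$$\Ext^i_S(e\De(\la[n]),Q)\cong\Ext^i_B(\kk_{\la[n]},W^{\otimes m}\otimes Z).$$
The module $Z$ has a finite filtration with factors $Z_j$. So the right hand side is zero for $i>0$ by Lemma~\ref{LVan}.
\end{proof}

\begin{Theorem}\label{TTilt}
For every exact functor $\om:\cT\to\Vect$, we have $\om M(X)\in\Add(T)$.
\end{Theorem}
\begin{proof}
Set $Q:=\om M(X)$, and let $\De=e\De(\la[n])$ and $\nabla=e\nabla(\la[n])$. By Proposition~\ref{PExt}, $\Ext^i_S(\De,Q)=0$ for $i>0$.

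Let $\De^\top$ be $\De$ considered as a right module via the anti-automorphism $\xi_a\mapsto\xi_{a^\top}$ of $S$. Then $\nabla\cong(\De^\top)^*$. The trace forms make $M(X)$ self-dual, with $\xi_a$ adjoint to $\xi_{a^\top}$. Since duality is exact, $\Tor^S_i(\De^\top,M(X))$ is dual to $\Ext^i_S(\De,M(X))$, and so it vanishes for $i>0$. Therefore
$$\Ext^i_S(Q,\nabla)\cong\Tor_i^S(\De^\top,Q)^*=0\qquad(i>0).$$
By Lemma~\ref{LBig}, $Q$ is a direct sum of modules $eT(\la[n])$.

Suppose that $eT(\la[n])$ occurs, and let $j:=|\la|$. The depth $j$ part of $T(\la[n])$ is a $GL(U)$-module with unique highest weight $\la$. By Lemma~\ref{LAction}, it is a direct sum of summands of $U^{\otimes j}$. One of these has highest weight $\la$, so $\la$ is $p$-regular. Since $n-|\la|>r\geq\la_1$, the partition $\la[n]$ is $p$-regular as well. So $T(\la[n])$ is a summand of $W^{\otimes n}$, and $eT(\la[n])$ is a summand of $T$.
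\end{proof}

\section{Modules of bounded degree}

\subsection{Exact functors}
We keep the notation of \S\ref{SSS}. The module $T$ is an $S$-module in the category $E\md$. So for any functor $F$ on $E\md$, the object $F(T)$ is an $S$-module.

\begin{Proposition}\label{PFun}
Let $\cA$ be an abelian category.
\begin{enumerate}
\item[{\rm (i)}] The functor $F\mapsto F(T)$, from exact functors $E\md\to\cA$ to $S$-modules in $\cA$, is fully faithful.
\item[{\rm (ii)}] Let $M$ be an $S$-module in $\cA$. Suppose that $\om M\in\Add(T)$ for some faithful exact functor $\om:\cA\to\Vect$. Then $M\cong F(T)$ for an exact functor $F$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For an $S$-module $M$ in $\cA$, the object $\Hom_S(T,M)$ is a right $E$-module. Define
$$F_M:=\Hom_S(T,M)\otimes_E-\ :\ E\md\to\cA.$$
Evaluation gives a natural map $F_M(T)\to M$.

(i) For $M=T$ in the category $E\md$, we have $\Hom_S(T,T)=E$, so $F_T$ is the identity functor. An exact functor $F$ commutes with $\Hom_S(T,-)$ and with tensor products over $E$. Hence $F\cong F_{F(T)}$, naturally in $F$, and on $T$ this isomorphism is the evaluation map. So the assignment $M\mapsto F_M$ inverts $F\mapsto F(T)$ on morphisms.

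(ii) We must show that $F_M$ is exact and that $F_M(T)\to M$ is an isomorphism. Both claims can be checked after applying $\om$, which replaces $F_M$ by $F_{\om M}$. They hold for the module $T$. Since $T$ is finite dimensional, they pass to direct sums and direct summands.
\end{proof}

When $n$ varies, we write $S_n$, $T_n$ and $E_n$ for $S$, $T$ and $E$.

\begin{Corollary}\label{CPer}
Let $n,n'>2r$, and let $n\equiv n'\pmod{p^\ell}$ for some $p^\ell>r$. Then the bases $\{\xi_a\}$ identify $S_n$ with $S_{n'}$, and there is an equivalence $E_n\md\to E_{n'}\md$ which takes the $S_n$-module $T_n$ to $T_{n'}$.
\end{Corollary}
\begin{proof}
The space $[n']$ has dimension $n$ to order $r$. So $S_n=S_{n'}$ by (\ref{EMult}) and Lemma~\ref{LDeg}. By Theorem~\ref{TTilt}, $T_{n'}\in\Add(T_n)$, and symmetrically $T_n\in\Add(T_{n'})$. Proposition~\ref{PFun}(ii) gives exact functors in both directions. By Proposition~\ref{PFun}(i), their composites are isomorphic to the identity functors.
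\end{proof}

\subsection{Degree and level}\label{SSLevel}
Let $\pi$ be a set partition of $[n]$. Its {\em rank} is $n$ minus the number of its blocks. Let $\Si_\pi$ be the corresponding Young subgroup, and set
$$y_\pi:=\sum_{g\in\Si_\pi}\operatorname{sgn}(g)g\in\kk\Si_n.$$

\begin{Lemma}\label{LAnn}
Let $r\geq1$ and $n>2r$. The annihilator of $T$ in $\kk\Si_n$ is generated, as an ideal, by the elements $y_\pi$ with $\pi$ of rank $>r$.
\end{Lemma}
\begin{proof}
Let $\pi$ have rank $>r$, so that it has fewer than $n-r$ blocks. A basis vector of $T$ is a coloring with at least $n-r$ points of color $0$. Two of these points lie in the same block, and their transposition $s\in\Si_\pi$ fixes the coloring. Since $y_\pi\in\kk\Si_n(1-s)$, the element $y_\pi$ kills $T$.

By Murphy's theorem \cite{Mur}, $\kk\Si_n$ has a basis which contains, for each partition $\mu$ of $n$, exactly $(f^\mu)^2$ elements of the form $gy_\pi g'$. Here $g,g'\in\Si_n$, and the block sizes of $\pi$ are the parts of $\mu$. So the ideal generated by the $y_\pi$ of rank $>r$ has codimension at most $\sum_\mu(f^\mu)^2$, where $\mu$ runs over the partitions with at least $n-r$ parts. After transposing $\mu$, this sum is $\dim E$ by Lemma~\ref{LDC}. So the ideal is the whole annihilator.
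\end{proof}

\begin{Theorem}\label{TLevel}
Let $r\geq1$. Set $R:=2r$ if $p$ is odd, and $R:=4r+2$ if $p=2$. Let $n,n'>2R$.
\begin{enumerate}
\item[{\rm (i)}] Every $\kk\Si_n$-module of level $\leq r$ has degree $\leq R$.
\item[{\rm (ii)}] If $n\equiv n'\pmod{p^\ell}$ for some $p^\ell>R$, then $\Rep(\Si_n)^{\leq r}$ and $\Rep(\Si_{n'})^{\leq r}$ are equivalent.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Let $N$ have level $\leq r$, and let $\pi$ have rank $>R$. By Lemmas~\ref{LDC} and \ref{LAnn}, applied with $R$ in place of $r$, we must show that $y_\pi N=0$.

A block of size $b$ contains at least $(b-1)/2$ disjoint pairs. So $\Si_\pi$ contains disjoint transpositions $s_1,\dots,s_h$, where $h=r+1$ if $p$ is odd, and $h=2r+2$ if $p=2$. As $y_\pi$ is a multiple of $u:=(1-s_1)\cdots(1-s_h)$, it suffices to show that $uN=0$.

We claim that there are disjoint subsets $K_1,\dots,K_{r+1}$ of $[n]$, and idempotents $\varepsilon_k$ in the augmentation ideals of the algebras $\kk\Si_{K_k}$, such that $u$ lies in the ideal of $\kk\Si_n$ generated by $\varepsilon:=\varepsilon_1\cdots\varepsilon_{r+1}$.

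If $p$ is odd, take $K_k$ to be the support of $s_k$, and $\varepsilon_k:=(1-s_k)/2$.

If $p=2$, take $K_k$ to be the union of the supports of $s_{2k-1}$ and $s_{2k}$. Let $c$ be a $3$-cycle in $\Si_{K_k}\cong\Si_4$, and set $\varepsilon_k:=c+c^2$. This is an idempotent. It generates the same ideal of $\kk\Si_4$ as $1+c$, and the quotient by this ideal is the group algebra of $\Si_4/\mathfrak A_4=\langle s\rangle$. The image of $(1-s_{2k-1})(1-s_{2k})$ in the quotient is $(1-s)^2=0$. So this element lies in $\kk\Si_{K_k}\,\varepsilon_k\,\kk\Si_{K_k}$. The algebras $\kk\Si_{K_k}$ commute with each other, and the claim follows by taking the product over $k$.

A tuple of at most $r$ points of $[n]$ misses some $K_k$, and is then killed by $\varepsilon_k$. So the idempotent $\varepsilon$ kills all modules of degree $\leq r$. In particular, it kills all composition factors of $N$. Hence $\varepsilon N=0$, and so $uN=0$.

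(ii) By (i), $\Rep(\Si_n)^{\leq r}$ lies in the category of modules of degree $\leq R$. It is the Serre subcategory of that category generated by the modules $\cO([n]^\la)$ with $|\la|\leq r$. The equivalence of Corollary~\ref{CPer}, with $R$ in place of $r$, takes $\cO([n]^\la)$ to $\cO([n']^\la)$.
\end{proof}

\section{Deligne's category}

We now fix $t\in\Z_p$ and the sequence $(n_i)$ from the introduction. Let $\hat\cC$ be the ultraproduct of the categories $\Rep(\Si_{n_i})$, and let $\cC:=\uRep(\Si_t)$. `Almost all $i$' refers to the ultrafilter. The sets $[n_i]$ define a space $\bX$ in $\hat\cC$ with $\cO(\bX)=\bV$. The algebra $\bV$ is strictly infinite and has $p$-adic dimension $t$.

\subsection{The degree filtration}
For $r\geq1$, let $\cC_r\subseteq\hat\cC$ be the full subcategory of subquotients of finite direct sums of the objects $\cO(\bX^\la)$ with $|\la|\leq r$.

\begin{Proposition}\label{PFilt}
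Let $r\geq1$, $n>2r$, and $n\equiv t\pmod{p^\ell}$ for some $p^\ell>r$.
\begin{enumerate}
\item[{\rm (i)}] There is an equivalence $E\md\to\cC_r$ which takes the $S$-module $T$ to $M(\bX)$.
\item[{\rm (ii)}] We have $\cC=\bigcup_r\cC_r$. In particular, $\cC$ is a tensor category, and all its objects are subquotients of direct sums of tensor powers of $\bV$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) For almost all $i$, Corollary~\ref{CPer} gives an equivalence $F_i$ from $E\md$ to the category of $\kk\Si_{n_i}$-modules of degree $\leq r$. Together, the $F_i$ define an exact functor $F:E\md\to\hat\cC$ with $F(T)=M(\bX)$.

Since $\kk$ is finite, the $\Hom$-spaces of $E\md$ are finite sets, and each object has finitely many subobjects. A sequence with values in a finite set is constant for almost all $i$. So $F$ is fully faithful, and its essential image is closed under subquotients. Every object of $E\md$ is a subquotient of a finite direct sum of copies of $T$. So the essential image is $\cC_r$.

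(ii) The objects $\cO(\bX^\la)$ are subobjects of tensor powers of $\bV$, and each tensor power is a direct sum of such objects. So $\bigcup_r\cC_r$ consists of the subquotients of direct sums of tensor powers of $\bV$. It is contained in $\cC$, and it is closed under tensor products and duals.

Conversely, an object $N$ of $\cC$ has a finite filtration with factors in some $\cC_r$. By (i), $N$ is represented by modules $N_i$ of level $\leq r$ and of bounded length. By Theorem~\ref{TLevel}(i), almost all $N_i$ have degree $\leq R$. Now use the equivalences $F_i$ for $R$ in place of $r$. The $N_i$ correspond to modules of bounded length over a fixed finite dimensional $\kk$-algebra. There are finitely many such modules up to isomorphism, so almost all $N_i$ correspond to the same one. Thus $N\in\cC_R$.
\end{proof}

\subsection{The universal property}\label{SSUP}
Let $\cP_r\subseteq\cC_r$ be the full subcategory of finite direct sums of the objects $\cO(\bX^\la)$ with $|\la|\leq r$, for arbitrary sets of colors. Let $\cP:=\bigcup_r\cP_r$. The operators $\xi_a$ form bases of the $\Hom$-spaces between the objects $\cO(\bX^\la)$. By Lemma~\ref{LProd}(i), $\cP$ is closed under tensor products.

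With $n$ as in Proposition~\ref{PFilt}, each $\cO(\bX^\la)$ with $|\la|\leq r$ is isomorphic to a summand of $M(\bX)$, and $\End(M(\bX))=S$. So a functor from $\cP_r$ to an abelian category is the same thing as an $S$-module in that category.

\begin{Lemma}\label{LUnique}
Let $\cA$ be an abelian category and $m\geq1$. Let $F,F':\cC^m\to\cA$ be exact in each variable. Then every natural transformation between the restrictions of $F$ and $F'$ to $\cP^m$ extends uniquely to $\cC^m$.
\end{Lemma}
\begin{proof}
Let $m=1$. By Propositions~\ref{PFun}(i) and \ref{PFilt}(i), there is a unique extension from $\cP_r$ to $\cC_r$ for each $r$. These extensions are compatible by uniqueness. For $m>1$, extend in one variable at a time. Uniqueness shows that each extension is natural in the other variables.
\end{proof}

\begin{Theorem}\label{TMain}
Let $\cT$ be a tensor category. Then $\Phi\mapsto\Phi(\bV)$ is an equivalence from the groupoid of exact tensor functors $\cC\to\cT$ to the groupoid of strictly infinite \'etale algebras in $\cT$ of $p$-adic dimension $t$.
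\end{Theorem}
\begin{proof}
An exact tensor functor preserves \'etale algebras, summands, invariants, traces and monomorphisms. So $\Phi(\bV)$ is a strictly infinite \'etale algebra of $p$-adic dimension $t$.

Conversely, let $\cO(X)$ be such an algebra. Then $X$ has dimension $t$ to every order. By (\ref{EMult}) and Lemma~\ref{LDeg}, the assignments
$$\cO(\bX^\la)\mapsto\cO(X^\la),\qquad\xi_a\mapsto\xi_a$$
define a functor $\Psi_X:\cP\to\cT$. By Lemma~\ref{LProd}(i) and (\ref{ETens}), it is a tensor functor: the associativity and symmetry constraints are given on both sides by the same permutations of colors.

Let $r\geq1$, and choose $n$ as in Proposition~\ref{PFilt}. The restriction of $\Psi_X$ to $\cP_r$ corresponds to the $S$-module $M(X)$, and Theorem~\ref{TTilt} applies to $X$. By Proposition~\ref{PFun}, this restriction extends to an exact functor $\Phi_r:\cC_r\to\cT$, uniquely up to unique isomorphism. By uniqueness and Proposition~\ref{PFilt}(ii), the $\Phi_r$ glue to an exact functor $\Phi:\cC\to\cT$ which extends $\Psi_X$.

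The functors $\Phi(-)\otimes\Phi(-)$ and $\Phi(-\otimes-)$ are exact in each variable. The tensor structure of $\Psi_X$ is an isomorphism between their restrictions to $\cP^2$. By Lemma~\ref{LUnique}, it extends to an isomorphism on $\cC^2$. The unit, symmetry and associativity axioms are equalities between natural transformations of functors which are exact in each variable. They hold on $\cP$, so they hold on $\cC$ by the same lemma. Thus $\Phi$ is an exact tensor functor, and $\Phi(\bV)\cong\cO(X)$ as algebras.

It remains to consider morphisms. Let $\Phi$ and $\Phi'$ be exact tensor functors with $\Phi(\bV)=\cO(X)$ and $\Phi'(\bV)=\cO(Y)$. By the first paragraph, their restrictions to $\cP$ are canonically isomorphic to $\Psi_X$ and $\Psi_Y$. An isomorphism of algebras $\cO(X)\to\cO(Y)$ induces a monoidal isomorphism $\Psi_X\to\Psi_Y$. By Lemma~\ref{LUnique}, this extends to an isomorphism $\Phi\to\Phi'$, and the extension is monoidal. Finally, a monoidal isomorphism $\Phi\to\Phi'$ is determined by its value on $\bV$, in view of Proposition~\ref{PFilt}(ii).
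\end{proof}

\subsection{Remarks}\label{SSRem}
We have taken $\kk=\mathbb F_p$ so that the ultraproduct is $\kk$-linear with finite dimensional $\Hom$-spaces between the objects of $\cC$. Over an arbitrary field $k$ of characteristic $p$, one extends scalars in each $\cC_r$, that is, one replaces $E\md$ by $(k\otimes E)\md$. Sections 2--5 hold over $k$ without change. Hence so does the proof of Theorem~\ref{TMain}.

In characteristic $2$, level and degree already differ for extensions of the trivial module by itself. The permutation module on $\Si_n/\mathfrak A_n$ has level $0$. It does not have degree $\leq1$ for $n\geq3$, since it is not killed by $y_\pi$ when $\pi$ has a single non-trivial block of size $3$. These modules define an object of $\cC$. So Theorem~\ref{TMain} attaches a discriminant double cover to every strictly infinite \'etale algebra of $2$-adic dimension $t$.

The Delannoy category is semisimple over every field, and its basic \'etale algebra is strictly infinite of $p$-adic dimension $-1$, see \cite{HSS}. So, as in \cite[Example 1.2]{GHS}, Theorem~\ref{TMain} gives an exact tensor functor from $\uRep(\Si_{-1})$ to a semisimple tensor category, now also for $p=2$. Whether such a functor exists for irrational $t$ is asked in \cite{GHS}, and we do not answer this question. Nor do we treat the classification of the abelianizations of the category of Young modules, given for odd $p$ in \cite[Theorem B]{GHS}.

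\end{document}
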